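# Gibbsianness of determinantal point processes without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgii and Yoo proved that a determinantal point process with Hermitian kernel $K$ has a Papangelou intensity if $\|K\|<1$. They asked when this intensity is the natural limit of ratios of determinants of $J=K(I-K)^{-1}$. We show that the intensity exists whenever $1$ is not an eigenvalue of $K$, and that this is the optimal spectral condition. It also exists for a large class of kernels that do have the eigenvalue $1$. In particular, every stationary determinantal process on $\mathbb R^d$ with an integrable Hermitian kernel is Gibbsian. We prove that the Georgii–Yoo formula always holds under their hypothesis and determines the process uniquely. It also holds for every stationary kernel for which it makes sense, but it fails for some non-stationary kernels.

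## 1. Introduction

### Setting

Let $E$ be a locally compact Polish space with a diffuse Radon measure $\lambda$, and let $H=L^2(E,\lambda)$. Inner products are linear in the second variable, and $u\otimes u$ is the operator $v\mapsto\langle u,v\rangle u$. A *bounded set* is a relatively compact Borel set. Fix bounded sets $\Delta_n\uparrow E$ that eventually contain each bounded set.

Let $\mathcal X$ be the space of locally finite subsets of $E$. Write $x\xi=\{x\}\cup\xi$, $\xi_n=\xi\cap\Delta_n$ and $N_\Lambda(\xi)=|\xi\cap\Lambda|$. Let $L_\Lambda=\sum_k\lambda^{\otimes k}/k!$, regarded as a measure on finite subsets of $\Lambda$. For an operator $A$ put $A_\Lambda=1_\Lambda A1_\Lambda$. For a kernel $A(x,y)$ and a finite set $\alpha$ put $A(\alpha)=(A(x,y))_{x,y\in\alpha}$.

Call $K$ *admissible* if $0\le K\le I$ and $K$ is locally trace class. Let $\mu=\mu_K$ be its determinantal process, and let $X$ have law $\mu$. Throughout,

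$$Q=\text{the orthogonal projection onto }\ker(I-K).$$

The reduced Campbell measure $C(G)=\mathbb E\sum_{x\in X}1_G(x,X\setminus x)$ has a Lebesgue decomposition

$$C=c\cdot(\lambda\otimes\mu)+C^s .$$

The process satisfies **condition $(\Sigma_\lambda)$** if $C^s=0$, and then $c$ is its *Papangelou intensity*. This is the Gibbs property in the following sense ([MWM]; see [GY, Remark 2.5 and Theorem 2.6]). For any point process with Papangelou intensity $c$, the conditional law in a bounded set $\Lambda$, given the configuration $\eta$ outside, has $L_\Lambda$-density proportional to the compound intensity

$$\hat c(\{x_1,\dots,x_k\},\eta)=\prod_{i=1}^k c(x_i,x_1\cdots x_{i-1}\eta).\tag{1}$$

Each $1_\Lambda K^{1/2}$ is Hilbert–Schmidt. So there is a measurable map $x\mapsto\kappa_x\in H$ with $(K^{1/2}u)(x)=\langle\kappa_x,u\rangle$ a.e. For bounded $B\ge0$, the function $\langle\kappa_x,B\kappa_y\rangle$ is a kernel of $K^{1/2}BK^{1/2}$ whose diagonal gives the local traces. We always use these kernels. By [GY, Lemma A.2] they are indistinguishable from those of [GY].

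For $0<t<1$ put $\gamma^t_x=(I-tK)^{-1/2}\kappa_x$. Then $J_t(x,y)=\langle\gamma_x^t,\gamma_y^t\rangle$ is the kernel of $J_t=K(I-tK)^{-1}$. Let $P^t_\xi$ be the projection onto the closed span of $\{\gamma^t_y:y\in\xi\}$, and define

$$c^{(t)}(x,\xi)=\|(I-P^t_\xi)\gamma_x^t\|^2=\lim_{n\to\infty}\frac{\det J_t(x\xi_n)}{\det J_t(\xi_n)}.\tag{2}$$

The second equality holds when the denominators are nonzero. This is so $\mu$-a.s., because $X$ a.s. has no finite subset $\alpha$ with $\det K(\alpha)=0$.

The definition also makes sense for $t=1$ if $Q=0$ and all $\kappa_x$ lie in the domain of $(I-K)^{-1/2}$, for instance if $\|K\|<1$. We then write $\gamma_x$, $J$, $P_\xi$ and $c_*=c^{(1)}$.

### Previous results

Assuming $\|K\|<1$, Georgii and Yoo proved $(\Sigma_\lambda)$ and the inequality $c\le c_*$ [GY, Theorems 3.6 and 3.7]. They asked when equality holds. They proved it when the compound version of $c_*$ is a.e. continuous, and verified this for continuous finite-range $J$ in the absence of percolation; see also [Y1]. To my knowledge these have remained the best general results in the continuum. The following related results are known.

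- On countable spaces, Shirai and Takahashi [ST2] identified the intensity when $\operatorname{spec}K\subset(0,1)$. Yoo [Y2] identified it and proved uniqueness of the Gibbs measure for $\|K\|<1$, under an injectivity and functional completion hypothesis.
- On $\mathbb Z^d$, Lyons and Steif [LS] showed that the process with symbol $\varphi$ is uniformly deletion tolerant iff $1/(1-\varphi)\in L^1$, and uniformly insertion tolerant iff $1/\varphi\in L^1$. Ghosh [Gh] disproved their Conjecture 9.9 on non-uniform tolerance, using indicators of intervals.
- Ghosh and Krishnapur [GK] proved that a process whose kernel is not a projection is not number rigid. This conclusion is much weaker than $(\Sigma_\lambda)$.
- Equivalence of $\mu$ with its Palm measures was proved for the Bergman projection of the disc by Holroyd and Soo [HS]. Bufetov, Fan and Qiu [BFQ] extended this to weighted Bergman projections, using their $H^\infty$-module structure.

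### New results

**Theorem A.** *Let $K$ be admissible.*

1. *For every bounded $\Lambda$, $C^s(\Lambda\times\mathcal X)\le\operatorname{tr}Q_\Lambda$. In particular, $(\Sigma_\lambda)$ holds if $1$ is not an eigenvalue of $K$.*
2. *If neither $0$ nor $1$ is an eigenvalue, then also $c>0$ a.e., so $C$ is equivalent to $\lambda\otimes\mu$.*

No weaker unitarily invariant condition implies $(\Sigma_\lambda)$. Indeed, suppose $Q\ne0$. Some unitary $U$, with $U-I$ of finite rank, maps a unit vector of $\operatorname{Ran}Q$ to a function supported in a bounded set $\Lambda$. Then $UKU^*$ is admissible, and its process a.s. has a point in $\Lambda$. This is incompatible with (1).

Theorem A applies, for example, to the finite-temperature Airy kernel $\int \mathrm{Ai}(x+r)\mathrm{Ai}(y+r)(1+e^{-\beta r})^{-1}dr$, which has spectrum $[0,1]$ and no eigenvalues.

The eigenvalue $1$ can be allowed if its eigenfunctions are spread out. Say that $Q$ has *unique continuation* if there is a bounded function $h$, nonzero a.e., such that $hQ$ is Hilbert–Schmidt and every nonzero element of $\overline{h\operatorname{Ran}Q}$ is nonzero a.e. This holds if $\operatorname{Ran}Q\subset L^2(\mathbb R^d)$ consists of functions with spectrum in a fixed ball (see §7). It also holds if $\operatorname{Ran}Q$ consists of holomorphic functions on a connected domain and $\lambda$ has a positive continuous density: take $h>0$ continuous and decaying fast enough.

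**Theorem B.** *If $K$ is admissible, $Q$ has unique continuation, and $\operatorname{tr}(K-Q)=\infty$, then $(\Sigma_\lambda)$ holds.*

The next theorem answers the question of Georgii and Yoo.

**Theorem C.**

1. *If $\|K\|<1$, then $c=c_*$ a.e. Moreover, $\mu$ is the only point process with Papangelou intensity $c_*$.*
2. *Let $K$ be any admissible kernel. Give the points of $X$ independent uniform marks in $(0,1)$, and let $X_t$ be the set of points with mark at most $t$. If $t_k\uparrow1$, then for $\lambda$-a.e. $x$,*
$$c(x,X)=\lim_k c^{(t_k)}(x,X_{t_k})\quad\text{a.s.}$$
3. *There is an admissible $K$ with $Q=0$, for which $J$ has a real-analytic kernel and yet $c_*$ is not a version of $c$.*

By (1), part 1 also identifies the compound intensity as $\lim_n\det J(\alpha\cup\xi_n)/\det J(\xi_n)$. This is the form in which the question was posed.

**Theorem D.** *Let $K$ be the Fourier multiplier on $L^2(\mathbb R^d)$ with integrable symbol $0\le\varphi\le1$.*

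1. *If $\varphi$ is not a.e. an indicator function and $\{\varphi=1\}$ is bounded, then $(\Sigma_\lambda)$ holds. In particular it holds whenever $K(x,y)=k(x-y)$ with $k\in L^1$.*
2. *If $\varphi<1$ a.e., then $(\Sigma_\lambda)$ holds and $c=\lim_{t\uparrow1}c^{(t)}$ a.e.*
3. *If $\varphi/(1-\varphi)\in L^1$, then $c=c_*$ a.e.*

Indicators must be excluded in part 1, because the sine process is number rigid [Gh]. I do not decide which projection kernels satisfy $(\Sigma_\lambda)$, nor whether the boundedness assumption in part 1 can be dropped.

## 2. Preliminaries

We use the following standard facts.

**(F1)** [ST1, So] For boundedly supported $\psi\ge0$ with $\sup\psi<1$,
$$\mathbb E\prod_{x\in X}(1-\psi(x))=\det(I-\sqrt\psi K\sqrt\psi).$$
The integrals of these products determine a finite measure on $\mathcal X$.

**(F2)** [ST1, So] If $\Delta$ is bounded and $\|K_\Delta\|<1$, then $X\cap\Delta$ has $L_\Delta$-density $\det(I-K_\Delta)\det J_{[\Delta]}(\xi)$, where $J_{[\Delta]}=K_\Delta(I-K_\Delta)^{-1}$.

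**(F3)** [ST1] $C(dx,d\eta)=K(x,x)\lambda(dx)\mu_{K^x}(d\eta)$, where $K^x(y,z)=K(y,z)-K(y,x)K(x,z)/K(x,x)$.

**(F4)** [Ly, Theorem 3.8] If $K_1\le K_2$ are admissible, then $\mu_{K_1}$ is stochastically dominated by $\mu_{K_2}$. By Strassen's theorem, stochastic domination is realized by a coupling in which one configuration contains the other.

**(F5)** Let $m,m'$ be finite measures on the $\sigma$-field generated by a filtration $(\mathcal G_n)$. Suppose $m$ has density $d_n$ with respect to $m'$ on $\mathcal G_n$. Then $d_n$ converges $m'$-a.e. to the density of the absolutely continuous part of $m$. The singular part is the restriction of $m$ to $\{\limsup d_n=\infty\}$.

### Local intensities

The following description is related to the variational formulas of [ST2, Y2] and to the conditional kernels of [BQS].

Let $H(\xi)=\{\kappa_y:y\in\xi\}^\perp$, with projection $\Pi_\xi$. For a bounded, positive, invertible operator $B$, let $P$ be the projection onto the closed span of $\{B^{-1/2}\kappa_y:y\in\xi\}$, and put

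$$R(B,\xi)=B^{-1/2}(I-P)B^{-1/2}.$$

The substitution $w=B^{1/2}u$ gives

$$\langle v,R(B,\xi)v\rangle=\sup_{u\in H(\xi)}\big(2\operatorname{Re}\langle v,u\rangle-\langle u,Bu\rangle\big).\tag{3}$$

Thus $R(B,\xi)$ is decreasing in both $B$ and $\xi$. Maximizing within $H(\xi)$ shows that, for $T\ge0$ with $\|T\|<1$,

$$R(I-T,\xi)=\Pi_\xi(I-\Pi_\xi T\Pi_\xi)^{-1}\Pi_\xi.\tag{4}$$

Note also that $c^{(t)}(x,\xi)=\langle\kappa_x,R(I-tK,\xi)\kappa_x\rangle$ whenever $\|tK\|<1$.

Consider the condition

$$\|K_\Delta\|<1\quad\text{for every bounded }\Delta.\tag{L}$$

Since $K_\Delta$ is compact, (L) fails exactly when $\operatorname{Ran}Q$ contains a nonzero boundedly supported function. In particular, (L) holds if $Q=0$.

Assume (L), and put

$$T_n=K^{1/2}1_{\Delta_n}K^{1/2},\qquad R_n(\xi)=R(I-T_n,\xi_n),\qquad c_n(x,\xi)=\langle\kappa_x,R_n(\xi)\kappa_x\rangle .$$

Then $\|T_n\|<1$ and $T_n\uparrow K$ strongly. On $\Delta_n$ we have $J_{[\Delta_n]}(x,y)=\langle\kappa_x,(I-T_n)^{-1}\kappa_y\rangle$. The base-times-height formula for Gram determinants gives

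$$\det J_{[\Delta_n]}(x\xi_n)=c_n(x,\xi)\det J_{[\Delta_n]}(\xi_n).$$

Let $\Lambda\subset\Delta_n$. By (F2), $c_n$ is the density of $C$ with respect to $\lambda\otimes\mu$ on the $\sigma$-field of $\Lambda\times\mathcal X$ generated by $(x,\xi_n)$, as in [GY, Theorem 3.1].

Under (L) we therefore use the everywhere defined version $c=\limsup_n c_n\in[0,\infty]$. By (3) and (F5),

$$c(x,\xi)\text{ is decreasing in }\xi,\qquad c<\infty\ \ \lambda\otimes\mu\text{-a.e.},\qquad C^s=C|_{\{c=\infty\}}.\tag{5}$$

## 3. Two measure-valued quadratic forms

Let $S_-=K^{1/2}$ and $S_+=(I-K)^{1/2}$. For $u\ne0$ the operators

$$K_u^\pm=K\pm\|u\|^{-2}\,S_\pm u\otimes S_\pm u$$

are admissible. Define $\nu_u^\pm=\|u\|^2\mu_{K_u^\pm}$ and $\nu_0^\pm=0$. These measures are suggested by the action of creation and annihilation operators on a fermionic quasi-free state, though we do not need that theory. Fact (F3) reads

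$$C(dx,d\eta)=\lambda(dx)\,\nu^-_{\kappa_x}(d\eta).\tag{6}$$

Part (a) of the next lemma is known; compare the observation of Ghosh and Krishnapur recorded in [Ly, §2.5].

**Lemma 1.**

(a) *For $g\in H$, the map $s\mapsto\mu_{K+sg\otimes g}$ is affine on the interval where the kernel is admissible.*

(b) *For each event $A\subset\mathcal X$ there are operators $0\le M^\pm(A)\le I$ with $\nu_u^\pm(A)=\langle u,M^\pm(A)u\rangle$ for all $u$.*

(c) *If $\mu(A)=0$, then $M^-(A)=QM^-(A)Q$. If also $\ker K=0$, then $M^+(A)=0$.*

*Proof.* Take $\psi$ as in (F1), and put $W=\sqrt\psi(I-\sqrt\psi K\sqrt\psi)^{-1}\sqrt\psi$. The rank-one determinant formula gives

$$\int\prod_{x\in\xi}(1-\psi(x))\,\mu_{K+sg\otimes g}(d\xi)=\det(I-\sqrt\psi K\sqrt\psi)\,\big(1-s\langle g,Wg\rangle\big).$$

This proves (a).

For $\nu_u^\pm$ the last factor becomes $\|u\|^2\mp\langle S_\pm u,WS_\pm u\rangle$, which is a quadratic form in $u$. By the uniqueness statement in (F1),

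$$\nu^\pm_{u+v}+\nu^\pm_{u-v}=2\nu^\pm_u+2\nu^\pm_v .$$

Also $\nu^\pm_{zu}=|z|^2\nu_u^\pm$ and $0\le\nu_u^\pm(A)\le\|u\|^2$. The Jordan–von Neumann polarization argument gives (b).

For (c), let $\delta>0$ and let $u$ be a unit vector in the spectral subspace of $K$ for $[0,1-\delta]$. Then $g=K^{1/2}u$ lies in that subspace and $\|g\|\le1$. So $K+\delta g\otimes g$ is admissible, and (a) gives

$$\mu=\frac{\delta}{1+\delta}\,\nu_u^-+\frac1{1+\delta}\,\mu_{K+\delta g\otimes g}.$$

Hence $\nu_u^-(A)=0$, and so $M^-(A)u=0$. As $\delta\downarrow0$, these subspaces have dense union in $(\operatorname{Ran}Q)^\perp$. This proves the first claim.

For the second, take a unit vector $u$ in the spectral subspace for $[\delta,1]$, and let $g=(I-K)^{1/2}u$. Then $K-\delta g\otimes g$ is admissible, and the same argument gives $M^+(A)u=0$. These subspaces have dense union if $\ker K=0$. ∎

**Proof of Theorem A(1).** Let $(e_i)$ be an orthonormal basis of $H$. Choose a $\mu$-null set $Z$ carrying the singular part of $\sum_i2^{-i}\nu^-_{e_i}$.

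If $A\subset Z^c$ is $\mu$-null, then the positive operator $M^-(A)$ has zero diagonal, so it vanishes. Thus $\nu^-_u|_{Z^c}\ll\mu$ for every $u$. By (6) and Fubini's theorem,

$$C^s=C|_{E\times Z}.\tag{7}$$

Lemma 1(c) gives $M^-(Z)\le Q$. Since $K^{1/2}QK^{1/2}=Q$,

$$C^s(\Lambda\times\mathcal X)=\int_\Lambda\langle\kappa_x,M^-(Z)\kappa_x\rangle\,\lambda(dx)\le\int_\Lambda\langle\kappa_x,Q\kappa_x\rangle\,\lambda(dx)=\operatorname{tr}Q_\Lambda.\qquad∎$$

**Remark (countable spaces).** This proof uses only (F1) and (F3), so it also works for counting measure on a countable set. There it shows that $Q=0$ implies $\mathbb P(x\notin X\mid X\setminus x)>0$ a.s. The complement of $X$ has kernel $I-K$, so $\ker K=0$ implies $\mathbb P(x\in X\mid X\setminus x)>0$ a.s. Hence the tolerance conjectured by Lyons and Steif holds for every symbol with $0<\varphi<1$ a.e.

## 4. Adding a point

**Lemma 2.** *Assume* (L). *Let $f\in H$ vanish outside a bounded set $\Lambda$, and let $u=(I-K)^{1/2}f$. Let $m_f$ be the image of $|f|^2\lambda\otimes\mu$ under $(x,\xi)\mapsto x\xi$. Then*

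$$1_{\{N_\Lambda=1\}}\,m_f\ \le\ \nu_u^+\ \le\ N_\Lambda\,m_f .$$

*Proof.* Assume $f\neq0$ and fix a bounded $\Delta\supset\Lambda$. Put $a=\|u\|^2>0$ and $g=(I-K)f$. For $s>0$ put

$$K'=K+\frac{s}{1+sa}\,g\otimes g .$$

This kernel lies on the segment from $K$ to $K_u^+$, and Lemma 1(a) gives $(1+sa)\mu_{K'}=\mu+s\nu_u^+$.

We have $1_\Delta g=(I-K_\Delta)f$. The rank-one inversion and determinant formulas therefore give

$$(I-K'_\Delta)^{-1}=(I-K_\Delta)^{-1}+sf\otimes f,\qquad \det(I-K'_\Delta)=\frac{\det(I-K_\Delta)}{1+sa}.$$

By (F2), the marginal of $\mu+s\nu_u^+$ in $\Delta$ has density $\det(I-K_\Delta)\det\big((J_{[\Delta]}+sf\otimes f)(\xi)\big)$. So the marginal of $\nu_u^+$ has density

$$\det(I-K_\Delta)\sum_{x,y\in\xi}\overline{f(x)}\,A_{xy}\,f(y),$$

where $A$ is the adjugate of the matrix $J_{[\Delta]}(\xi)$. Since $A_{xx}=\det J_{[\Delta]}(\xi\setminus x)$, the marginal of $m_f$ has density

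$$\det(I-K_\Delta)\sum_{x\in\xi}|f(x)|^2A_{xx}.$$

The two densities agree when $N_\Lambda(\xi)=1$. Since $A\ge0$, the Cauchy–Schwarz inequality bounds the first by $N_\Lambda(\xi)$ times the second. This proves both inequalities on local events. They extend to all events by the monotone class theorem, because all the measures are finite. ∎

**Proof of Theorem A(2).** By part 1, $C\{c=0\}=0$. So the event

$$A=\{\xi: c(x,\xi\setminus x)=0\text{ for some }x\in\xi\}$$

is $\mu$-null. Lemmas 1(c) and 2 give $m_{1_\Lambda}(A\cap\{N_\Lambda=1\})=0$ for every bounded $\Lambda$.

Let $\Lambda$ run through a countable base of bounded open sets. Whenever $x\notin\xi$, one of these sets contains $x$ and misses $\xi$. Hence $x\xi\notin A$ for $\lambda\otimes\mu$-a.e. $(x,\xi)$. It follows that $c>0$ a.e. ∎

## 5. Proof of Theorem B

Under (L), call $x\in\xi$ *pinned* if $c(x,\xi\setminus x)=\infty$, and *free* otherwise. By (5), condition $(\Sigma_\lambda)$ says that a.s. no point of $X$ is pinned.

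The hypotheses of Theorem B imply (L). Indeed, $\operatorname{tr}K=\infty$ forces $\lambda(E\setminus\Delta)>0$ for every bounded $\Delta$. Unique continuation then excludes nonzero elements of $\operatorname{Ran}Q$ supported in $\Delta$.

The theorem is therefore a consequence of the next two propositions.

**Proposition 3.** *If* (L) *holds and $\operatorname{tr}(K-Q)=\infty$, then a.s. $X$ has a free point.*

*Proof.* Let $B_K$ be the event that no point is free. For $\lambda\otimes\mu$-a.e. $(x,\xi)$ we have $x\notin\xi$ and $c(x,\xi)<\infty$, so $x$ is free in $x\xi$. Thus $m_f(B_K)=0$ for every boundedly supported $f$.

The corresponding vectors $(I-K)^{1/2}f$ are dense in $(\operatorname{Ran}Q)^\perp$. By Lemmas 2 and 1(b),

$$\nu_u^+(B_K)=0\quad\text{for all }u\perp\operatorname{Ran}Q.\tag{8}$$

Put $b=\|K-Q\|/4>0$. For some $\delta>0$, the spectral subspace of $K$ for $[2b,1-\delta]$ contains a unit vector $u$. Let $g=(I-K)^{1/2}u$. Then $K+sg\otimes g$ is admissible for $-2b\le s\le1$.

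Set $K'=K-bg\otimes g$. Then $Q\le K'\le K$, so $K'$ satisfies (L) and $\ker(I-K')=\operatorname{Ran}Q$. Also $\operatorname{tr}(K-K')\le b$.

By Lemma 1(a), both $\mu_K$ and $\mu_{K'}$ are strict convex combinations of the measures at $s=-2b$ and $s=1$. So they are equivalent, and then so are their Campbell measures. By (5) and uniqueness of the Lebesgue decomposition, the two notions of pinned point agree a.s. Hence $B_K=B_{K'}$ up to a null set.

Lemma 1(a) also gives $(1+b)\mu_K=\mu_{K'}+b\nu_u^+$. By (8),

$$\mu_K(B_K)=(1+b)^{-1}\mu_{K'}(B_{K'}).$$

The kernel $K'$ again satisfies the hypotheses, so we can iterate. We obtain kernels $K=K_0\ge K_1\ge\dots\ge Q$ and numbers $b_m=\|K_m-Q\|/4$ such that

$$\operatorname{tr}(K_m-K_{m+1})\le b_m,\qquad \mu_K(B_K)\le\prod_m(1+b_m)^{-1}.$$

If $\sum b_m<\infty$, then $K_m\to Q$ in norm and $\operatorname{tr}(K-Q)\le\sum b_m<\infty$, contrary to assumption. So $\sum b_m=\infty$ and $\mu_K(B_K)=0$. ∎

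**Proposition 4.** *If* (L) *holds and $Q$ has unique continuation, then a.s. $X$ does not contain both a pinned point and a free point.*

*Proof.* **Step 1: $C^s$ is equivalent to $\lambda\otimes\sigma$ for some finite measure $\sigma$ on $\mathcal X$.**

Let $Z$ be as in (7), let $h$ be as in the definition of unique continuation, and let $V=\overline{h\operatorname{Ran}Q}$. By Lemma 1(c),

$$\mathbf M(A):=hM^-(A\cap Z)\bar h=(hQ)M^-(A\cap Z)(hQ)^*$$

is a positive trace class operator with range in $V$. Put $\sigma(A)=\operatorname{tr}\mathbf M(A)$.

Take Radon–Nikodym derivatives of the matrix entries of $\mathbf M$ in an orthonormal basis $(v_i)$ of $V$. For $\sigma$-a.e. $\eta$ they form a positive matrix of trace one. So $\mathbf M(A)=\int_AD(\eta)\,\sigma(d\eta)$, where each $D(\eta)$ is a positive operator on $V$ of trace one.

Choose a jointly measurable version of

$$d(x,\eta)=\sum_i\big|(D(\eta)^{1/2}v_i)(x)\big|^2.$$

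By unique continuation, $d>0$ $\lambda\otimes\sigma$-a.e. Lemma 1(c) gives $K^{1/2}M^-(A\cap Z)K^{1/2}=M^-(A\cap Z)$. So by (6) and (7),

$$\int_{\Lambda\times A}|h(x)|^2\,C^s(dx,d\eta)=\operatorname{tr}\big(1_\Lambda\mathbf M(A)\big)=\int_{\Lambda\times A}d(x,\eta)\,\lambda(dx)\sigma(d\eta).$$

Since $h\ne0$ a.e. and the first marginal of $C^s$ is absolutely continuous, Step 1 follows.

**Step 2.** The set $G=\{(y,\eta):y\eta\in Z\}$ is $C$-null, because $\mu(Z)=0$. By Step 1 it is $\lambda\otimes\sigma$-null. Define

$$\Phi(y,\zeta)=\sum_{x\in\zeta}1_{\{c(x,\zeta\setminus x)=\infty\}}\,1_G(y,\zeta\setminus x).$$

By (5) and Step 1,

$$\int\Phi\,d(\lambda\otimes\mu)=\int\lambda\{y:(y,\eta)\in G\}\,C^s(dx,d\eta)=0.$$

Since $C|_{\{c<\infty\}}\ll\lambda\otimes\mu$, it follows that a.s.

$$\Phi(y,X\setminus y)=0\quad\text{for every free }y\in X.\tag{9}$$

By (5) and (7), a.s. every pinned $x\in X$ satisfies $X\setminus x\in Z$. Suppose $X$ contains such an $x$ and also a free point $y$. Then $(y,X\setminus\{x,y\})\in G$. By monotonicity, $c(x,X\setminus\{x,y\})\ge c(x,X\setminus x)=\infty$. So $\Phi(y,X\setminus y)\ge1$, contradicting (9). ∎

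## 6. Proof of Theorem C

### Part 1: the formula

Let $\|K\|<1$ and fix any $\xi$. Then $\Pi_{\xi_n}\to\Pi_\xi$ and $T_n\to K$ strongly, and $\|T_n\|\le\|K\|<1$. By (4) and the Neumann series,

$$R_n(\xi)=\Pi_{\xi_n}(I-\Pi_{\xi_n}T_n\Pi_{\xi_n})^{-1}\Pi_{\xi_n}\longrightarrow R(I-K,\xi)\quad\text{strongly}.$$

Thus $c_n(x,\xi)\to c_*(x,\xi)$ for every $x$ and every $\xi$. Hence $c=c_*$.

### Part 1: uniqueness

Let $\nu$ be any point process with Papangelou intensity $c_*$. The product (1) equals $\det J^\eta(\alpha)$, where $\alpha=\{x_1,\dots,x_k\}$ and

$$J^\eta(x,y)=\langle\gamma_x,(I-P_\eta)\gamma_y\rangle.$$

As operators, $J^\eta\le J$. Let $\theta(s)=s/(1+s)$. By (F2), the conditional law of $\nu$ in $\Delta_n$, given $\eta$ outside, is determinantal with kernel $\theta((J^\eta)_{\Delta_n})$. Since $\theta$ is operator monotone, this kernel is at most $K^{[n]}:=\theta(J_{\Delta_n})$.

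Fix a bounded $\Lambda$, and let a subscript $\Lambda$ on a measure denote its marginal. For large $n$, (F4) shows that $(\mu_{K^{[n]}})_\Lambda$ dominates $\nu_\Lambda$. It dominates $\mu_\Lambda$ for the same reason.

Now $K^{[n]}\to K$ strongly, and $0\le K^{[n]}_\Lambda\le J_\Lambda$ with $J_\Lambda$ trace class. So $\operatorname{tr}K^{[n]}_\Lambda\to\operatorname{tr}K_\Lambda$. In a monotone coupling of $\mu_\Lambda$ and $(\mu_{K^{[n]}})_\Lambda$, the two configurations therefore differ with probability tending to zero. Hence $\mu_\Lambda$ dominates $\nu_\Lambda$, for every bounded $\Lambda$.

The function $\xi\mapsto c_*(x,\xi_n)$ is local, decreasing and bounded by $J(x,x)$. So its $\nu$-integral is at least its $\mu$-integral. Letting $n\to\infty$ gives

$$\int c_*(x,\xi)\,\nu(d\xi)\ge\int c_*(x,\xi)\,\mu(d\xi).$$

The two sides are the densities of the intensity measures of $\nu$ and $\mu$. In a monotone coupling of $\nu_\Lambda$ and $\mu_\Lambda$, the configurations must therefore coincide a.s. Thus $\nu=\mu$. ∎

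### Part 2

The thinned process $X_t$ has law $\mu_{tK}$. By part 1, its Papangelou intensity is $t\,c^{(t)}$.

Let $\tilde\mu$ and $\tilde C$ be obtained from $\mu$ and $C$ by marking the configuration independently. The absolutely continuous part of $\tilde C$ with respect to $\lambda\otimes\tilde\mu$ still has density $c(x,\xi)$. For $F\ge0$,

$$\mathbb E\sum_{x\in X}F(x,X_t\setminus x)=\frac1t\,\mathbb E\sum_{x\in X_t}F(x,X_t\setminus x)=\int\mathbb E\big[c^{(t)}(x,X_t)F(x,X_t)\big]\,\lambda(dx).$$

Let $\mathcal G_t$ be generated by $x$ and by the points of mark at most $t$, together with their marks. Under both $\tilde C$ and $\lambda\otimes\tilde\mu$, given $x$ and these points, their marks are independent and uniform on $(0,t]$. So on $\mathcal G_t$ the measure $\tilde C$ has density $c^{(t)}(x,X_t)$ with respect to $\lambda\otimes\tilde\mu$.

The $\sigma$-fields $\mathcal G_{t_k}$ increase and generate the full $\sigma$-field. Now apply (F5), with $x$ restricted to a bounded set. ∎

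### Part 3

Let $E$ be the unit disc with normalized area measure. The functions $e_n(z)=\sqrt{n+1}\,z^n$, $n\ge0$, are orthonormal. Put

$$a_n=\frac{(n+2)(n+3)}6,\qquad K=\sum_n\frac{a_n}{1+a_n}\,e_n\otimes e_n .$$

Then $K$ is admissible and $Q=0$. We have $\gamma_z=\sum_n\sqrt{a_n}\,\overline{e_n(z)}\,e_n$ and $J(z,w)=(1-z\bar w)^{-4}$.

Let $W_\xi$ be the projection onto the space of vectors in $\overline{\operatorname{span}}\{e_n\}$ that are orthogonal to all $\gamma_y$, $y\in\xi$. The map $v\mapsto(z\mapsto\langle\gamma_z,v\rangle)$ identifies this space with the power series $\sum f_nz^n$ that vanish on $\xi$ and satisfy $\sum|f_n|^2/\binom{n+3}3<\infty$. That class is closed under multiplication by $z$. Hence

$$\operatorname{tr}W_\xi\in\{0,\infty\}\quad\text{for every }\xi.\tag{10}$$

Suppose $c=c_*$ a.e. By Theorem A, $\mathbb E\|W_X\gamma_z\|^2=K(z,z)$ for a.e. $z$. Average over circles $|z|=r$ and compare coefficients of $r^{2n}$. This gives $\mathbb E\|W_Xe_n\|^2=1/(1+a_n)$. Therefore

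$$\mathbb E\operatorname{tr}W_X=\sum_n\frac1{1+a_n}\in(0,\infty),$$

which contradicts (10). ∎

## 7. Proof of Theorem D

### Part 1

Here $Q$ is the multiplier $1_{\{\varphi=1\}}$. Let $h$ be the inverse Fourier transform of the indicator of the unit ball. It is bounded, square integrable and nonzero a.e., and $hQ$ is Hilbert–Schmidt.

All functions in $\overline{h\operatorname{Ran}Q}$ have spectrum in one fixed ball, so they are real-analytic. Thus $Q$ has unique continuation. The operator $K-Q$ is a nonzero positive multiplier, so it has infinite trace. Theorem B applies.

If $k\in L^1$, then $\varphi$ is continuous and vanishes at infinity. So the hypotheses hold unless $\varphi=0$, which is a trivial case. ∎

### Two lemmas

The first lemma does not need stationarity. Its finite-dimensional form is known in the theory of volume sampling; see [DKM].

**Lemma 5.** *Under* (L), *$\mathbb E R_n(X)=I$.*

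*Proof.* Put $g_y=(I-T_n)^{-1/2}\kappa_y$ and

$$G=\int_{\Delta_n}g_y\otimes g_y\,\lambda(dy)=T_n(I-T_n)^{-1}.$$

Write $\operatorname{Gr}$ for the Gram determinant. By (F2), $X\cap\Delta_n$ has density $\operatorname{Gr}(g_y:y\in\xi)/\det(I+G)$.

Let $P$ be the projection onto the span of $\{g_y:y\in\xi\}$. Let $v$ be a unit vector, and let $U=I-v\otimes v$. Computing the Gram determinant of $v$ together with the $g_y$ in two ways gives

$$\operatorname{Gr}(g_y:y\in\xi)\,\|(I-P)v\|^2=\operatorname{Gr}(Ug_y:y\in\xi).$$

Integrate against $L_{\Delta_n}$, and use the Fredholm expansion and Cramer's rule:

$$\mathbb E\|(I-P)v\|^2=\frac{\det(I+UGU)}{\det(I+G)}=\langle v,(I+G)^{-1}v\rangle=\langle v,(I-T_n)v\rangle .$$

So $\mathbb E(I-P)=I-T_n$, which is the claim. ∎

From now on $\varphi<1$ a.e., so $Q=0$ and Theorem A applies. Let $\rho=\int\varphi$, which we may assume positive. Then

$$\mathbb E\,c(x,X)=\rho\quad\text{for a.e. }x.\tag{11}$$

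Take $\kappa_x$ to be the translate by $x$ of the inverse Fourier transform of $\sqrt\varphi$. The operator $\mathbb E P^t_X$ commutes with translations, so it is a multiplier $\psi_t$ with $0\le\psi_t\le1$. By (2),

$$\mathbb E\,c^{(t)}(x,X)=\int\frac{\varphi\,(1-\psi_t)}{1-t\varphi}.\tag{12}$$

The next lemma is a form of the usual von Neumann dimension count.

**Lemma 6.** *Let $h_y=h_y(\xi)\in H$, for $y\in\xi$, be a measurable, translation-equivariant family with $\sum_yh_y\otimes h_y\le I$. Then $\mathbb E\sum_{y\in X}h_y\otimes h_y$ is a multiplier whose symbol has integral at most $\rho$. Equality holds if a.s. all $h_y$ are unit vectors.*

*Proof.* Let $\mathbb E^0$ denote Palm expectation at the origin, and let $\tau_y$ denote translation. The refined Campbell theorem and Plancherel's theorem give

$$\mathbb E\sum_{y\in X}|\langle h_y,g\rangle|^2=\rho\,\mathbb E^0\int|\langle\tau_yh_0,g\rangle|^2dy=\int\rho\,\mathbb E^0|\hat h_0|^2\,|\hat g|^2 .$$

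So the symbol has integral $\rho\,\mathbb E^0\|h_0\|^2$, and $\|h_0\|\le1$. ∎

### Part 2

Fix $t<1$. We first show that

$$\int\psi_t\le\rho.\tag{13}$$

The quadratic form $a_\xi(g)=\sum_{y\in\xi}|\langle\gamma_y^t,g\rangle|^2$ is closed on its maximal domain. For each $g$ we have $\mathbb E\,a_X(g)=\rho\langle g,J_tg\rangle<\infty$, so the form is a.s. densely defined. Let $A_\xi\ge0$ be the associated self-adjoint operator. Its kernel is $\ker P^t_\xi$.

For $\varepsilon>0$ put $h_y=(A_\xi+\varepsilon)^{-1/2}\gamma^t_y$, and put $h_y=0$ if the form is not densely defined. This family is equivariant. It is measurable because $A_\xi$ is the strong resolvent limit of the operators $A_{\xi_n}$. Moreover,

$$\sum_yh_y\otimes h_y=A_\xi(A_\xi+\varepsilon)^{-1}\uparrow P^t_\xi\qquad(\varepsilon\downarrow0).$$

Lemma 6 and monotone convergence give (13).

Next, let $u\in H(\xi)$. Then $u\in H(\xi_n)$ for all $n$, and

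$$\langle u,(I-T_n)u\rangle\to\langle u,(I-K)u\rangle\le\langle u,(I-tK)u\rangle .$$

So (3) gives, for all $v$,

$$\langle v,R(I-tK,\xi)v\rangle\le\liminf_n\langle v,R_n(\xi)v\rangle .$$

Taking $v=\kappa_x$ shows that $c^{(t)}\le c$. Fatou's lemma and Lemma 5 show that $\mathbb ER(I-tK,X)\le I$. In terms of symbols, this says $\psi_t\ge t\varphi$.

Together with (13), this gives $\|\psi_t-\varphi\|_1\le2(1-t)\rho$. Choose $t_k\uparrow1$ with $\psi_{t_k}\to\varphi$ a.e. Since $\varphi<1$ a.e., the integrand in (12) then tends to $\varphi$ a.e. By Fatou's lemma,

$$\liminf_k\mathbb E\,c^{(t_k)}(x,X)\ge\rho .$$

By (3), $c^{(t)}$ increases with $t$. Its limit is at most $c$ and has expectation at least $\rho$. By (11), the limit equals $c$ a.e. ∎

### Part 3

Since $\varphi/(1-\varphi)\in L^1$, the vectors $\gamma_x$ are defined, and (12) holds at $t=1$.

Let $g\in H$ and $v=(I-K)^{1/2}g$. If $u\in H(\xi_n)$, then $w=(I-K)^{1/2}u$ is orthogonal to $\gamma_y$ for all $y\in\xi_n$. Since $T_n\le K$,

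$$2\operatorname{Re}\langle v,u\rangle-\langle u,(I-T_n)u\rangle\le2\operatorname{Re}\langle g,w\rangle-\|w\|^2 .$$

By (3),

$$\langle v,R_n(\xi)v\rangle\le\|(I-P_{\xi_n})g\|^2.\tag{14}$$

Taking $g=\gamma_x$ and letting $n\to\infty$ gives $c\le c_*$ everywhere. Taking expectations in (14), using Lemma 5 and letting $n\to\infty$ gives $I-K\le I-\mathbb EP_X$. That is, $\psi_1\le\varphi$.

By Theorem A, $C\{c=0\}=0$. So a.s. $c_*(y,X\setminus y)>0$ for every $y\in X$. In other words, no $\gamma_y$ lies in the closed span of the others.

Order $\mathbb R^d$ lexicographically. Let $h_y$ be the normalized component of $\gamma_y$ orthogonal to $\{\gamma_z:z\in X,\ z<y\}$. These vectors are orthonormal and equivariant, and $\sum_yh_y\otimes h_y\le P_X$. Lemma 6 gives $\int\psi_1\ge\rho=\int\varphi$.

Hence $\psi_1=\varphi$ a.e., and (12) gives $\mathbb E\,c_*(x,X)=\rho$. Together with $c\le c_*$ and (11), this proves $c=c_*$ a.e. ∎

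## References

[BFQ] A. I. Bufetov, S. Fan, Y. Qiu, *Equivalence of Palm measures for determinantal point processes governed by Bergman kernels*, arXiv:1703.08978.

[BQS] A. I. Bufetov, Y. Qiu, A. Shamov, *Kernels of conditional determinantal measures and the proof of the Lyons–Peres conjecture*, arXiv:1612.06751.

[DKM] M. Dereziński, R. Khanna, M. W. Mahoney, *Improved guarantees and a multiple-descent curve for column subset selection and the Nyström method*, NeurIPS 2020.

[Gh] S. Ghosh, *Determinantal processes and completeness of random exponentials: the critical case*, arXiv:1211.2435.

[GK] S. Ghosh, M. Krishnapur, *Rigidity hierarchy in random point fields: random polynomials and determinantal processes*, arXiv:1510.08814.

[GY] H.-O. Georgii, H. J. Yoo, *Conditional intensity and Gibbsianness of determinantal point processes*, J. Stat. Phys. 118 (2005); arXiv:math/0401402.

[HS] A. E. Holroyd, T. Soo, *Insertion and deletion tolerance of point processes*, Electron. J. Probab. 18 (2013), no. 74.

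[LS] R. Lyons, J. E. Steif, *Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination*, Duke Math. J. 120 (2003), 515–575.

[Ly] R. Lyons, *Determinantal probability: basic properties and conjectures*, Proc. ICM 2014; arXiv:1406.2707.

[MWM] K. Matthes, W. Warmuth, J. Mecke, *Bemerkungen zu einer Arbeit von Nguyen Xuan Xanh und Hans Zessin*, Math. Nachr. 88 (1979), 117–127.

[So] A. Soshnikov, *Determinantal random point fields*, Russian Math. Surveys 55 (2000), 923–975.

[ST1] T. Shirai, Y. Takahashi, *Random point fields associated with certain Fredholm determinants I*, J. Funct. Anal. 205 (2003), 414–463.

[ST2] T. Shirai, Y. Takahashi, *Random point fields associated with certain Fredholm determinants II*, Ann. Probab. 31 (2003), 1533–1564.

[Y1] H. J. Yoo, *Gibbsianness of fermion random point fields*, arXiv:math-ph/0503048.

[Y2] H. J. Yoo, *A variational principle in the dual pair of reproducing kernel Hilbert spaces and an application*, arXiv:math/0506189.
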